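\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\newtheorem{corr}{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{An elementary bound on Simonyi's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two families $\cA$ and $\cB$ of subsets of an $n$ element set form a recovering pair if, for $A\in\cA$ and $B\in\cB$, the difference $A\setminus B$ determines $A$ and the difference $B\setminus A$ determines $B$. According to a conjecture of Simonyi, such a pair satisfies $|\cA||\cB|\le 2^n$. Solt\'esz proved the upper bound $2.284^n$. We give a short proof of his theorem, in the stronger form $|\cA||\cB|\le 2.25^n$ that Fang and Huang recently obtained with the entropy method. The proof consists of one application of the Cauchy--Schwarz inequality and an induction.
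\end{abstract}

\section{Introduction}

Let $\cA$ and $\cB$ be families of subsets of a finite ground set. The pair $(\cA,\cB)$ is \emph{recovering} if all $A,A'\in\cA$ and $B,B'\in\cB$ satisfy
$$A\setminus B=A'\setminus B'\ \Rightarrow\ A=A',$$
$$B\setminus A=B'\setminus A'\ \Rightarrow\ B=B'.$$
We are concerned with the following problem, also known as the sandglass conjecture.

\begin{conj}[Simonyi \cite{AS}]\label{simonyi}
Every recovering pair on $n$ elements satisfies $|\cA||\cB|\le 2^n$.
\end{conj}

The power sets of two complementary parts of the ground set attain the value $2^n$. Holzman and K\"orner \cite{HK} proved the bound $2.3264^n$ for the wider class of \emph{cancellative} pairs, which are only required to satisfy
$$A\setminus B=A'\setminus B\ \Rightarrow\ A=A',$$
$$B\setminus A=B'\setminus A\ \Rightarrow\ B=B'.$$
For recovering pairs Solt\'esz \cite{So} lowered the constant to $2.284$, by playing two counting estimates against each other in high powers of the pair and comparing them numerically. Further improvements are due to Janzer \cite{Ja} ($2.2682$, for all cancellative pairs), to Nair and Yazdanpanah \cite{NY} ($2.2663$), and to Mond, Souza and Versteegen \cite{MSV} ($2.2543$). Fang and Huang \cite{FH} then proved the bound $(9/4)^n$ for cancellative pairs, where a construction of Tolhuizen \cite{To} shows that the constant is optimal. They use Sinkhorn's matrix scaling theorem to couple the two families, and finish with an entropy inequality proved by calculus. Chang \cite{Ch} gave a second proof, which keeps the Sinkhorn scaling and replaces entropy by hypercontractivity. The smallest constant we know of for recovering pairs is $2.23949$. It is due to Costa \cite{Co}, whose computer assisted proof uses the theorem of Fang and Huang.

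Here we prove the bound $(9/4)^n$, and with it the theorem of Solt\'esz, from first principles. The bound is not new; our contribution is the proof, which needs no entropy, matrix scaling, tensor powers, calculus or computation. We go through the elements of the ground set one by one. At each element we either discard the sets that contain it, or lower the weights of the sets that avoid it. One of the two moves always keeps at least $4/9$ of the product of the total weights of the two families, and at the end this product is at most $1$.

The discarding move comes from the induction of Holzman and K\"orner \cite{HK}, which is also used in \cite{Ja}. Weights on the two families appear in \cite{FH}, and Chang \cite{Ch} also joins a row estimate and a column estimate by the Cauchy--Schwarz inequality. In those papers the weights are supplied by Sinkhorn's theorem, while ours are explicit products. Choosing them one variable at a time is in the spirit of Gurvits's proof of the van der Waerden bound for permanents \cite{Gu}.

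In Section \ref{prelim} we prove the inequality that applies once every element has been weighted. Section \ref{bound} contains the induction, and Section \ref{conclusion} a question that it raises.

\section{Preliminaries and a weighted inequality}\label{prelim}

In a cancellative pair on $n$ elements, the members of $\cA$ have distinct traces on the complement of any $B\in\cB$. Hence $|\cA|\le 2^{n-|B|}$, and likewise $|\cB|\le 2^{n-|A|}$ for any $A\in\cA$. This standard observation is used for example in \cite[Lemma 1]{So}. We need a version of it in which every element has its own bias.

\begin{defi}
A \emph{weighting} of a finite set $S$ is a choice of numbers $p_i,q_i\ge 0$ with $p_i+q_i=1$ for each $i\in S$. For $T\subseteq S$ we write
$$p(T)=\prod_{i\in T}p_i \qquad\text{and}\qquad q(T)=\prod_{i\in T}q_i,$$
the empty product being $1$.
\end{defi}

For every $Y\subseteq S$ we have
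\begin{equation}\label{total}
\sum_{T\subseteq Y}p(T)\,q(Y\setminus T)=\prod_{i\in Y}(p_i+q_i)=1.
\end{equation}

\begin{lem}\label{base}
If $(\cA,\cB)$ is a cancellative pair on $X$, then for every weighting of $X$
$$\sum_{A\in\cA}q(X\setminus A)\cdot\sum_{B\in\cB}p(X\setminus B)\le 1.$$
\end{lem}

\begin{proof}
Put $f(A)=q(X\setminus A)$ and $g(B)=p(X\setminus B)$, and call the two sums $F$ and $G$. For $A\in\cA$ and $B\in\cB$ let
$$x(A,B)=p(A\setminus B)\,q\bigl(X\setminus(A\cup B)\bigr),\qquad
y(A,B)=q(B\setminus A)\,p\bigl(X\setminus(A\cup B)\bigr).$$
When $B$ is fixed, the sets $A\setminus B$ are distinct subsets of $X\setminus B$. So the numbers $x(A,B)$ are different terms of the sum \eqref{total} with $Y=X\setminus B$, which gives $\sum_{A}x(A,B)\le 1$. Symmetrically, $\sum_{B}y(A,B)\le 1$ when $A$ is fixed.

The sets $A\setminus B$ and $X\setminus(A\cup B)$ partition $X\setminus B$, and the sets $B\setminus A$ and $X\setminus(A\cup B)$ partition $X\setminus A$. Therefore $x(A,B)\,y(A,B)=f(A)\,g(B)$. By the Cauchy--Schwarz inequality,
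\begin{align*}
(FG)^2&=\Bigl(\sum_{A,B}\sqrt{g(B)\,x(A,B)}\,\sqrt{f(A)\,y(A,B)}\Bigr)^{2}\\
&\le\Bigl(\sum_{B}g(B)\sum_{A}x(A,B)\Bigr)\Bigl(\sum_{A}f(A)\sum_{B}y(A,B)\Bigr)\le GF,
\end{align*}
and so $FG\le 1$.
\end{proof}

\section{The upper bound}\label{bound}

The constant $9/4$ comes from the following fact about two numbers.

\begin{claim}\label{numbers}
If $a,b\ge 0$ and $ab\le 4/9$, then there are $s,t\ge 0$ with $s+t=1$ and
$$(1-sa)(1-tb)\ge 4/9.$$
\end{claim}

\begin{proof}
Choose $s$ and $t$ so that $sa=tb$: take $s=b/(a+b)$ and $t=a/(a+b)$, or $s=t=1/2$ if $a=b=0$. Then $(sa)^2=st\cdot ab\le\frac14\cdot\frac49=\frac19$. Thus $sa=tb\le 1/3$, and both factors are at least $2/3$.
\end{proof}

For the induction we allow a part of the ground set to be weighted already.

\begin{thm}\label{weighted}
If $(\cA,\cB)$ is a cancellative pair on $X$ and $S\subseteq X$, then for every weighting of $S$
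$$\sum_{A\in\cA}q(S\setminus A)\cdot\sum_{B\in\cB}p(S\setminus B)\le (9/4)^{|X\setminus S|}.$$
\end{thm}

\begin{proof}
We use induction on $m=|X\setminus S|$. The case $m=0$ is Lemma \ref{base}. Let $m\ge 1$, and call the two sums $F$ and $G$; we may assume that both are positive. Fix $j\in X\setminus S$, and let $aF$ and $bG$ be the contributions to $F$ and $G$ of the sets that avoid $j$.

Suppose first that $ab\ge 4/9$. The members of $\cA$ and $\cB$ that avoid $j$ form a cancellative pair on $X\setminus\{j\}$. The induction hypothesis for this pair, with the same weighting of $S$, gives
$$\tfrac49\,FG\le aF\cdot bG\le(9/4)^{m-1}.$$

Suppose now that $ab<4/9$. Take $s$ and $t$ from Claim \ref{numbers}, and extend the weighting to $S\cup\{j\}$ by $p_j=s$ and $q_j=t$. The terms of the sets that avoid $j$ get multiplied by $1-s$ in the first sum and by $1-t$ in the second, and the other terms do not change. So the sums become $(1-sa)F$ and $(1-tb)G$, and the induction hypothesis for $S\cup\{j\}$ gives
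$$\tfrac49\,FG\le(1-sa)F\cdot(1-tb)G\le(9/4)^{m-1}.$$

In both cases $FG\le(9/4)^m$.
\end{proof}

\begin{corr}\label{main}
Every cancellative pair on $n$ elements, and in particular every recovering pair, satisfies
$$|\cA||\cB|\le 2.25^n\le 2.284^n.$$
\end{corr}

\begin{proof}
Take $S=\emptyset$ in Theorem \ref{weighted}. Every term of both sums is then $1$.
\end{proof}

\section{Concluding remarks and open problems}\label{conclusion}

Claim \ref{numbers} is tight at $a=b=2/3$, that is, when the element $j$ lies in a third of each family by weight. This agrees with the construction of Tolhuizen \cite{To}, whose sets have size $n/3$. That construction also shows that a better constant has to use more than cancellativity, as the arguments of \cite{MSV} and \cite{Co} do. It would be interesting to bring the recovering property into the induction above.

\begin{question}
What is the smallest constant that can replace $9/4$ in Theorem \ref{weighted} if the pair is assumed to be recovering?
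\end{question}

The answer lies in the interval $[2,9/4]$, and the value $2$ would imply Conjecture \ref{simonyi}.

\end{document}
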